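\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{rmk}[thm]{Remark}
}

\newcommand{\qed}{\hfill \mbox{\raggedright \rule{.07in}{.1in}}}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}
\newenvironment{pfof}[1]{\vspace{1ex}\noindent{\bf Proof of #1}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\BBM}{{\mathbb M}}
\newcommand{\BBU}{{\mathbb U}}
\newcommand{\BBW}{{\mathbb W}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\eps}{\epsilon}

\title{A short proof of the iterated invariance principle under the $L^1$ Gordin criterion}
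\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Galton \& Melbourne that the $L^1$ Gordin criterion implies the iterated weak invariance principle for bounded observables of noninvertible dynamical systems. The only tools are the ergodic theorem, Doob's inequality and the ordinary invariance principle for martingales. One further lemma yields the same result for invertible systems, where it was left open.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The weak invariance principle (WIP) states that rescaled Birkhoff sums converge weakly to Brownian motion. The iterated WIP adds the convergence of the corresponding double sums, whose limit is an It\^o integral plus a linear drift. This drift matters in homogenisation of deterministic fast-slow systems: Kelly \& Melbourne~\cite{KM16,KM17} used rough path theory to show that it selects the stochastic integral in the limiting equation. See~\cite{EFO} for an overview.

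A standard route to such limit laws is the martingale approximation of Gordin~\cite{Gordin69}, and under his $L^2$ criterion the iterated WIP follows from~\cite{KM16}. For slowly mixing systems, the $L^1$ criterion (\eqref{eq:H} and~\eqref{eq:Hinv} below) is the natural one. Here the central limit theorem goes back to~\cite{Gordin73} and the WIP to Dedecker \& Rio~\cite{DR00}. Galton \& Melbourne~\cite{GM} proved the iterated WIP under this criterion for noninvertible maps. For invertible maps they assumed mixing and a stronger, hybrid $L^1$--$L^2$ criterion, and they asked whether the $L^1$ criterion is enough. Other results for slowly mixing systems require a Young tower~\cite{MV16} or bounds on multiple correlations~\cite{FV}.

Our purpose is to simplify the proof of the main theorem of~\cite{GM}. As there, we start from the decomposition $v=m+\chi\circ T-\chi$, where $m$ is a martingale difference and $\chi\in L^1$, and we find the drift by summation by parts. The proof in~\cite{GM} also requires a sequence of truncated martingales converging in $L^2$, Rio's maximal inequality, the theory of weak convergence of stochastic integrals~\cite{JMP89,KP91}, and a time reversal of the iterated processes followed by a reversal back. We replace all of this by three direct arguments.
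\begin{itemize}
\item Testing $m$ against bounded martingale differences shows that $m\in L^2$ and identifies the covariance (Lemma~\ref{lem:L2}).
\item Since $v$ is bounded, it is enough to control $\chi\circ T^k$, $k\le n$, at about $\sqrt n$ times $k$. A union bound does this (Lemma~\ref{lem:WIP}).
\item The double sum is exactly a continuous function of the single sums plus a remainder which is small by Doob's inequality (Lemma~\ref{lem:BBM}).
\end{itemize}
The sampling device in the second argument comes from Voln\'y \& Samek~\cite{VS00} and Giraudo~\cite{Giraudo16}. They combine it with moment conditions on $\chi\circ T-\chi$, whereas we use the modulus of continuity of the martingale. The third argument is a version of the classical approximation by Riemann sums that underlies~\cite{JMP89,KP91}.

The invertible case in~\cite{GM} needs a second maximal inequality and a separate treatment of the double sums. We reduce it to the noninvertible case instead, by showing that $m$ is cohomologous to a \emph{bounded adapted} observable with an integrable transfer function (Lemma~\ref{lem:bdd}). This answers the question in~\cite{GM} and removes the mixing assumption.

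Section~\ref{sec:Non} contains the complete proof in the noninvertible setting, and Section~\ref{sec:inv} the reduction of the invertible setting. Section~\ref{sec:ex} records a consequence for examples.

\vspace{-2ex}
\paragraph{Notation}
We write $a\otimes b=ab^T$, use Euclidean norms $|\cdot|$ for vectors and matrices, and denote $L^p$ norms by $|\cdot|_p$. For observables $f,g$ (always lower case letters), set
\[
f_k=\sum_{0\le j<k}f\circ T^j,\qquad
S_k(f,g)=\sum_{0\le i<j<k}(f\circ T^i)\otimes(g\circ T^j).
\]
For $f\in L^1$, the ergodic theorem gives $\sup_{t\in[0,1]}|n^{-1}f_{[nt]}-t\int f\,d\mu|\to0$ a.e.

We write $D[0,1]$ for the Skorokhod space of vector-valued c\`adl\`ag paths, and set $\|x\|=\sup_t|x(t)|$ and $\omega(x,\delta)=\sup_{|t-s|\le\delta}|x(t)-x(s)|$. Recall from~\cite{Billingsley} that if $X_n\to_w X$ in $D[0,1]$ and $X$ has continuous paths, then
\begin{equation}\label{eq:mod}
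\lim_{\delta\to0}\limsup_{n\to\infty}\mu\big(\omega(X_n,\delta)>\eps\big)=0\quad\text{for all $\eps>0$},
\end{equation}
and $\Phi(X_n)\to_w\Phi(X)$ for every measurable $\Phi$ that is continuous for $\|\cdot\|$. Integrals against Brownian motion are It\^o integrals.

\section{Noninvertible setting}
\label{sec:Non}

Throughout, $T$ is an ergodic measure-preserving transformation of a probability space $(\Lambda,\cF,\mu)$. Its transfer operator $P$ is defined by $\int Pf\,g\,d\mu=\int f\,g\circ T\,d\mu$ for $f\in L^1$, $g\in L^\infty$. Thus $P(f\circ T)=f$ and $(Pf)\circ T=\E(f|T^{-1}\cF)$.

Given a mean zero observable $v\in L^\infty(\Lambda,\R^d)$, set
\begin{equation}\label{eq:W}
W_n(t)=n^{-1/2}v_{[nt]},\qquad \BBW_n(t)=n^{-1}S_{[nt]}(v,v),
\end{equation}
and let $C_j=\int v\otimes(v\circ T^j)\,d\mu$. The following is~\cite[Theorem~2.1]{GM}.

\begin{thm}\label{thm:IWIP}
Suppose that $v\in L^\infty(\Lambda,\R^d)$ has mean zero and satisfies
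\begin{equation}\label{eq:H}
\sum_{n=1}^\infty|P^nv|_1<\infty.
\end{equation}
\begin{itemize}
\item[(a)] The matrices $\int W_n(1)\otimes W_n(1)\,d\mu$ converge to a limit $\Sigma$.
\item[(b)] $\Sigma$ is singular if and only if $c\cdot v=h\circ T-h$ for some $c\in\R^d\setminus\{0\}$ and $h\in L^1$.
\item[(c)] For every probability measure $\nu$ absolutely continuous with respect to $\mu$,
\[
(W_n,\BBW_n)\to_w(W,\BBW)\quad\text{in $D([0,\infty),\R^d\times\R^{d\times d})$ on $(\Lambda,\nu)$.}
\]
Here $W$ is Brownian motion with covariance $\Sigma$, and
\[
\BBW(t)=\int_0^tW\otimes dW+tE,\qquad E=\sum_{j=1}^\infty C_j.
\]
\end{itemize}
\end{thm}

\subsection{Martingales}

So that the lemmas can be used again in Section~\ref{sec:inv}, we fix a sigma-algebra $\cF_0\subset\cF$ with $T^{-1}\cF_0\subset\cF_0$. For Theorem~\ref{thm:IWIP}, take $\cF_0=\cF$.

We call $m\in L^1$ a \emph{martingale difference} if it is $\cF_0$-measurable and $\E(m|T^{-1}\cF_0)=0$. Then $m\circ T^i$ is $T^{-i}\cF_0$-measurable and has conditional mean zero given $T^{-(i+1)}\cF_0$. We consider decompositions
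\begin{equation}\label{eq:mart}
v=m+\chi\circ T-\chi,\qquad v\in L^\infty,\quad \chi\in L^1,\quad \text{$m$ a martingale difference.}
\end{equation}
Note that $v$ then has mean zero and $v_k-m_k=\chi\circ T^k-\chi$.

Under~\eqref{eq:H}, we obtain~\eqref{eq:mart} from $\chi=\sum_{j\ge1}P^jv$, since $Pm=Pv+P\chi-\chi=0$. Moreover $C_j=\int(P^jv)\otimes v\,d\mu$, so
\begin{equation}\label{eq:corr}
\sum_{j=1}^\infty|C_j|<\infty
\end{equation}
and $E=\int\chi\otimes v\,d\mu$.

We need two classical facts about martingales.

\begin{prop}\label{prop:mart}
Let $m\in L^2$ be a martingale difference and set $M_n(t)=n^{-1/2}m_{[nt]}$.
\begin{itemize}
\item[(a)] If $H_i$ is $T^{-(i+1)}\cF_0$-measurable and $|H_i|\le A$ for $0\le i<n$, then
\[
\Big|\max_{k\le n}\Big|\sum_{0\le i<k}(m\circ T^i)\otimes H_i\Big|\,\Big|_2\le4A\sqrt n\,|m|_2.
\]
\item[(b)] $M_n\to_wW$ in $D[0,1]$ on $(\Lambda,\mu)$, where $W$ is Brownian motion with covariance $\int m\otimes m\,d\mu$.
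\end{itemize}
\end{prop}

\begin{proof}
(a) The sums over $k\le i<n$ form a martingale as $k$ decreases from $n$ to $0$, and the sum over $0\le i<k$ is the difference of two of them. Apply Doob's $L^2$ inequality.

(b) This is the WIP for stationary ergodic martingale differences~\cite[Theorem~18.3]{Billingsley}. For the vector-valued form with a decreasing filtration, see~\cite[Theorem~A.1]{KKM18}, applied on $(\Lambda,\cF_0,\mu)$. The condition there on conditional covariances holds by the ergodic theorem.
\end{proof}

\subsection{Second moments}

\begin{prop}\label{prop:on}
If $h\in L^1$, and $g\in L^\infty$ has mean zero, then
\[
\int\big(|h|+|h|\circ T^n\big)\,|g_n|\,d\mu=o(n).
\]
\end{prop}

\begin{proof}
For every $A>0$, the integral is at most $2A|g_n|_1+2n|g|_\infty\int(|h|-A)^+\,d\mu$. Also $|g_n|_1=o(n)$ by the ergodic theorem. Divide by $n$, let $n\to\infty$, and then let $A\to\infty$.
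\end{proof}

The square integrability of $m$ in the next result is a known phenomenon~\cite{Gordin73,EJ85,KV86}.

\begin{lemma}\label{lem:L2}
Assume~\eqref{eq:mart} and~\eqref{eq:corr}. Then parts~(a) and~(b) of Theorem~\ref{thm:IWIP} hold. Moreover, $m\in L^2$ and $\Sigma=\int m\otimes m\,d\mu$.
\end{lemma}

\begin{proof}
Part~(a) holds by~\eqref{eq:corr}, since
\[
\frac1n\int v_n\otimes v_n\,d\mu=C_0+\sum_{j=1}^{n-1}\Big(1-\frac jn\Big)(C_j+C_j^T)\to C_0+E+E^T.
\]

Suppose for the moment that $d=1$, and write $\Sigma=\sigma^2$ with $\sigma\ge0$. By Proposition~\ref{prop:on},
\begin{equation}\label{eq:dual}
\int m_ng_n\,d\mu=\int v_ng_n\,d\mu+o(n)\quad\text{for all mean zero $g\in L^\infty$.}
\end{equation}
Let $w=m1_{\{|m|\le A\}}$ and $g=w-\E(w|T^{-1}\cF_0)$. Then $g$ is a bounded martingale difference, so by orthogonality
\[
\int m_ng_n\,d\mu=n\int mg\,d\mu=n|w|_2^2,\qquad |g_n|_2=\sqrt n\,|g|_2\le\sqrt n\,|w|_2.
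\]
Hence~\eqref{eq:dual} and Cauchy--Schwarz give $|w|_2^2\le\sigma|w|_2$. Letting $A\to\infty$, we find that $|m|_2\le\sigma$. Now $|m_n|_2=\sqrt n\,|m|_2$, so~\eqref{eq:dual} with $g=v$ gives $\sigma^2\le|m|_2\,\sigma$. Thus $|m|_2=\sigma$.

For general $d$, apply this to $c\cdot v$ to obtain $c^T\Sigma c=|c\cdot m|_2^2$ for all $c\in\R^d$. Hence $m\in L^2$ and $\Sigma=\int m\otimes m\,d\mu$.

It remains to prove~(b). If $\Sigma c=0$, then $c\cdot m=0$ and we can take $h=c\cdot\chi$. Conversely, if $c\cdot v=h\circ T-h$ with $h\in L^1$, then $|c\cdot v_n|_2^2=\int(h\circ T^n-h)\,(c\cdot v_n)\,d\mu=o(n)$ by Proposition~\ref{prop:on}. So $c^T\Sigma c=0$, and $\Sigma c=0$ since $\Sigma$ is positive semidefinite.
\end{proof}

\subsection{Iterated WIP}

Until the last step, we work in $D[0,1]$ and on $(\Lambda,\mu)$, and $W$ is the Brownian motion in Proposition~\ref{prop:mart}(b).

\begin{lemma}\label{lem:WIP}
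Assume~\eqref{eq:mart} with $m\in L^2$. Then $n^{-1/2}\max_{0\le k\le n}|\chi\circ T^k|\to_p0$. Consequently, $\|W_n-M_n\|\to_p0$ and $(M_n,W_n)\to_w(W,W)$.
\end{lemma}

\begin{proof}
Fix $\eps>0$, and let $G$ be the set of multiples of $\lceil\eps\sqrt n\,\rceil$ in $[0,n]$. Each integer $k\in[0,n]$ is within distance $\eps\sqrt n$ of some $\ell\in G$, and
\[
\chi\circ T^k=\chi\circ T^\ell+(v_k-v_\ell)-(m_k-m_\ell).
\]
Therefore
\[
n^{-1/2}\max_{0\le k\le n}|\chi\circ T^k|\le n^{-1/2}\max_{\ell\in G}|\chi\circ T^\ell|+\eps|v|_\infty+\omega(M_n,\eps/\sqrt n).
\]
The first term on the right exceeds $\eps$ with probability at most $(1+\sqrt n/\eps)\,\mu(|\chi|>\eps\sqrt n)$, which tends to zero because $\chi\in L^1$. The last term tends to zero in probability by Proposition~\ref{prop:mart}(b) and~\eqref{eq:mod}. Since $\eps$ is arbitrary, this proves the first assertion. The others follow because $v_k-m_k=\chi\circ T^k-\chi$.
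\end{proof}

Define $\BBM_n(t)=n^{-1}S_{[nt]}(m,v)$ and $\BBM(t)=\int_0^tW\otimes dW$.

\begin{lemma}\label{lem:BBM}
Assume~\eqref{eq:mart} with $m\in L^2$ and $v$ $\cF_0$-measurable. Then $(W_n,\BBM_n)\to_w(W,\BBM)$.
\end{lemma}

\begin{proof}
Fix $N\ge1$ and let $t_r=r/N$. For $[nt_{r-1}]\le i<[nt_r]$, $1\le r\le N$, put
\[
i^*=[nt_r],\qquad H_i=v_{i^*}-v_{i+1}=\sum_{i<j<i^*}v\circ T^j.
\]
Then for $k\le n$,
\begin{align*}
S_k(m,v)&=\sum_{i<k}(m\circ T^i)\otimes(v_k-v_{i+1})\\
&=\sum_{i<k}(m\circ T^i)\otimes(v_k-v_{i^*})+\sum_{i<k}(m\circ T^i)\otimes H_i.
\end{align*}
Take $k=[nt]$ and collect the terms of the first sum according to $r$. This gives $\BBM_n=\Phi_N(M_n,W_n)+R_{n,N}$, where
\begin{align*}
\Phi_N(x,y)(t)&=\sum_{r=1}^N\big(x(t_r\wedge t)-x(t_{r-1}\wedge t)\big)\otimes\big(y(t)-y(t_r)\big),\\
R_{n,N}(t)&=\frac1n\sum_{i<[nt]}(m\circ T^i)\otimes H_i.
\end{align*}

The map $\Phi_N$ is measurable and is continuous for $\|\cdot\|$. So by Lemma~\ref{lem:WIP},
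\[
\big(W_n,\Phi_N(M_n,W_n)\big)\to_w\big(W,\Phi_N(W,W)\big)\quad\text{as $n\to\infty$.}
\]
For $t\in[t_{r-1},t_r]$,
\[
\Phi_N(W,W)(t)=\int_0^tW\big([Ns]/N\big)\otimes dW(s)+\big(W(t)-W(t_{r-1})\big)\otimes\big(W(t)-W(t_r)\big).
\]
The last term has norm at most $\omega(W,1/N)^2$. Hence the It\^o isometry and Doob's inequality give $\|\Phi_N(W,W)-\BBM\|\to_p0$ as $N\to\infty$.

By the standard approximation theorem~\cite[Theorem~3.2]{Billingsley}, it now suffices to show that
\begin{equation}\label{eq:R}
\lim_{N\to\infty}\limsup_{n\to\infty}\mu\big(\|R_{n,N}\|>\eps\big)=0\quad\text{for all $\eps>0$.}
\end{equation}
Each $H_i$ is $T^{-(i+1)}\cF_0$-measurable and satisfies $|H_i|\le\sqrt n\,\omega(W_n,1/N)$. Let $\delta>0$. On the event $\omega(W_n,1/N)\le\delta$, replacing every $H_i$ by $H_i1_{\{|H_i|\le\delta\sqrt n\}}$ leaves $R_{n,N}$ unchanged. So Proposition~\ref{prop:mart}(a) and Chebyshev's inequality give
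\[
\mu\big(\|R_{n,N}\|>\eps\big)\le\mu\big(\omega(W_n,1/N)>\delta\big)+16\,\delta^2\eps^{-2}|m|_2^2.
\]
Let $n\to\infty$, then $N\to\infty$ using~\eqref{eq:mod}, and finally $\delta\to0$. This proves~\eqref{eq:R}.
\end{proof}

\begin{cor}\label{cor:drift}
Under the hypotheses of Lemma~\ref{lem:BBM}, $(W_n,\BBW_n)$ converges weakly to the process $t\mapsto\big(W(t),\,\BBM(t)+t\int\chi\otimes v\,d\mu\big)$.
\end{cor}

\begin{proof}
As in~\cite{KM16,GM}, we sum the coboundary over the first index:
\begin{equation}\label{eq:parts}
S_k(v,v)-S_k(m,v)=\sum_{j<k}(\chi\circ T^j-\chi)\otimes(v\circ T^j)=(\chi\otimes v)_k-\chi\otimes v_k.
\end{equation}
Since $\chi\otimes v\in L^1$ and $v$ has mean zero, the ergodic theorem shows that almost everywhere $\BBW_n(t)-\BBM_n(t)\to t\int\chi\otimes v\,d\mu$ uniformly on $[0,1]$.
\end{proof}

The last step is the change of measure argument of Eagleson~\cite{Eagleson76} and Zweim\"uller~\cite{Zweimuller07}, also invoked in~\cite{GM}. We include the proof.

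\begin{prop}\label{prop:nu}
Let $v\in L^\infty$ have mean zero, and let $(W,\BBW)$ be as in Theorem~\ref{thm:IWIP}(c). If $(W_n,\BBW_n)\to_w(W,\BBW)$ in $D[0,1]$ on $(\Lambda,\mu)$, then the conclusion of Theorem~\ref{thm:IWIP}(c) holds.
\end{prop}

\begin{proof}
Let $X_n=(W_n,\BBW_n)$. For $k\ge1$, we have $v_k\circ T-v_k=v\circ T^k-v$ and
\[
S_k(v,v)\circ T-S_k(v,v)=(v_{k-1}\circ T)\otimes(v\circ T^k)-v\otimes(v_{k-1}\circ T).
\]
Hence $\|X_n\circ T-X_n\|\to0$ a.e.\ by the ergodic theorem. If $F$ is a bounded Lipschitz function on $D[0,1]$ and $\rho\in L^1$, then by dominated convergence
\[
\int F(X_n)\,(\rho-\rho\circ T)\,d\mu=\int\big(F(X_n\circ T)-F(X_n)\big)\,\rho\circ T\,d\mu\to0.
\]
By the mean ergodic theorem, $d\nu/d\mu-1$ is an $L^1$ limit of functions $\rho-\rho\circ T$. Thus $\int F(X_n)\,d\nu-\int F(X_n)\,d\mu\to0$, and $X_n\to_w(W,\BBW)$ in $D[0,1]$ on $(\Lambda,\nu)$.

For integers $K\ge1$, we have $X_n(Kt)=\big(\sqrt K\,W_{nK}(t),\,K\,\BBW_{nK}(t)\big)$, and $(W,\BBW)$ has the same scaling in distribution. So convergence holds on each $[0,K]$, and hence on $[0,\infty)$.
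\end{proof}

\begin{pfof}{Theorem~\ref{thm:IWIP}}
Take $\cF_0=\cF$. We have seen that~\eqref{eq:mart} and~\eqref{eq:corr} hold, with $\int\chi\otimes v\,d\mu=E$. Lemma~\ref{lem:L2} gives~(a) and~(b), and shows that $m\in L^2$ has covariance $\Sigma$. Corollary~\ref{cor:drift} and Proposition~\ref{prop:nu} give~(c).
\end{pfof}

\section{Invertible setting}
\label{sec:inv}

Now suppose that $T$ is invertible. As before, $T$ is ergodic and $T^{-1}\cF_0\subset\cF_0$. Write $\E_0=\E(\,\cdot\,|\cF_0)$ and $\E_{-1}=\E(\,\cdot\,|T^{-1}\cF_0)$.

\begin{thm}\label{thm:inv}
Suppose that $v\in L^\infty(\Lambda,\R^d)$ has mean zero and satisfies
\begin{equation}\label{eq:Hinv}
\sum_{n=1}^\infty|\E_0(v\circ T^{-n})|_1+\sum_{n=0}^\infty|\E_0(v\circ T^n)-v\circ T^n|_1<\infty.
\end{equation}
Then the series defining $E$ converges absolutely, and parts~(a), (b) and~(c) of Theorem~\ref{thm:IWIP} hold.
\end{thm}

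\begin{rmk}
This contains both~\cite[Theorem~3.2]{GM}, which is the ordinary WIP under~\eqref{eq:Hinv}, and~\cite[Theorem~3.13]{GM}, which is the iterated WIP when $T$ is mixing and the second series in~\eqref{eq:Hinv} converges with $|\cdot|_2$ in place of $|\cdot|_1$.
\end{rmk}

\subsection{Martingales in the invertible setting}

We begin with the usual two-sided form of Gordin's decomposition.

\begin{prop}\label{prop:inv}
Hypothesis~\eqref{eq:Hinv} implies~\eqref{eq:mart} and~\eqref{eq:corr}.
\end{prop}

\begin{proof}
Let $a^{(j)}=\E_0(v\circ T^j)-1_{\{j\ge0\}}\,v\circ T^j$ for $j\in\Z$. By~\eqref{eq:Hinv}, $\sum_j|a^{(j)}|_1<\infty$, so we can define $\chi=\sum_ja^{(j)}\in L^1$. Since $(\E_0f)\circ T=\E_{-1}(f\circ T)$,
\[
a^{(j)}-a^{(j-1)}\circ T=(\E_0-\E_{-1})(v\circ T^j)-1_{\{j=0\}}\,v.
\]
Summing over $j$ shows that $m=v+\chi-\chi\circ T$ equals the $L^1$-convergent series $\sum_j(\E_0-\E_{-1})(v\circ T^j)$. This is a martingale difference, proving~\eqref{eq:mart}.

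For $k\ge1$ and $\ell\ge0$, substitute $v\circ T^\ell=\E_0(v\circ T^\ell)-a^{(\ell)}$ to get
\[
C_{k+\ell}=\int(v\circ T^{-k})\otimes(v\circ T^\ell)\,d\mu
=\int\big\{a^{(-k)}\otimes(v\circ T^\ell)-(v\circ T^{-k})\otimes a^{(\ell)}\big\}\,d\mu.
\]
Thus $|C_{k+\ell}|\le|v|_\infty(|a^{(-k)}|_1+|a^{(\ell)}|_1)$. Taking $k=\lceil j/2\rceil$ and $\ell=j-k$ gives~\eqref{eq:corr}.
\end{proof}

Corollary~\ref{cor:drift} does not apply to $v$, which need not be $\cF_0$-measurable. The next lemma provides a cohomologous observable to which it does apply. Its proof borrows from queueing theory: the recursion is Lindley's, the monotone construction is that of Loynes~\cite{Loynes62}, and the moment calculation is Kingman's bound on the mean waiting time~\cite{Kingman62}. Cohomology to a bounded function with a merely measurable transfer function goes back to Kochergin~\cite{Kochergin76}; here integrability is essential.

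\begin{lemma}\label{lem:bdd}
Let $m\in L^2$ be a martingale difference. Then there is an $\cF_0$-measurable $\zeta\in L^1$ such that $u=m+\zeta\circ T-\zeta$ is bounded.
\end{lemma}

\begin{proof}
We treat each component separately, so let $d=1$. Let $s(x)$ be the point of $[x-1,x+1]$ closest to $0$. The function $s$ is continuous, odd and nondecreasing, and $s(x)\le(x-1)^+$. Starting from $\zeta^{(0)}=y^{(0)}=0$, define $\cF_0$-measurable functions in $L^2$ by
\[
\zeta^{(k+1)}=s\big(m+\zeta^{(k)}\circ T\big),\qquad y^{(k+1)}=\big(m+y^{(k)}\circ T-1\big)^+.
\]
By induction, $\zeta^{(k)}\le y^{(k)}$ and $0\le y^{(k)}\le y^{(k+1)}$. Since $m$ is orthogonal to $y^{(k)}\circ T-1$,
\[
|y^{(k)}|_2^2\le|y^{(k+1)}|_2^2\le|m|_2^2+|y^{(k)}-1|_2^2=|m|_2^2+|y^{(k)}|_2^2-2|y^{(k)}|_1+1.
\]
Hence $2|y^{(k)}|_1\le1+|m|_2^2$, and $\sup_ky^{(k)}\in L^1$ by monotone convergence. So the $\zeta^{(k)}$ have a common integrable upper bound. Replacing $m$ by $-m$ gives a common integrable lower bound.

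It follows that $\zeta=\limsup_k\zeta^{(k)}\in L^1$. Since $s$ is continuous and nondecreasing, $\zeta=s(m+\zeta\circ T)$. Therefore $|u|\le1$.
\end{proof}

\subsection{Iterated WIP in the invertible setting}

\begin{pfof}{Theorem~\ref{thm:inv}}
By Proposition~\ref{prop:inv} and Lemma~\ref{lem:L2}, parts~(a) and~(b) hold and $m\in L^2$ has covariance $\Sigma$. Take $u$ and $\zeta$ from Lemma~\ref{lem:bdd}, and define $(U_n,\BBU_n)$ by~\eqref{eq:W} with $u$ in place of $v$. Since $u$ is bounded and $\cF_0$-measurable, Corollary~\ref{cor:drift} shows that $(U_n,\BBU_n)$ converges weakly in $D[0,1]$ to $t\mapsto\big(W(t),\,\BBM(t)+t\int\zeta\otimes u\,d\mu\big)$.

Let $\psi=\chi-\zeta\in L^1$. Then $v-u=\psi\circ T-\psi$ is bounded. Lemma~\ref{lem:WIP}, applied to $v-u$ with zero martingale part, gives
\begin{equation}\label{eq:psi}
n^{-1/2}\max_{0\le k\le n}|\psi\circ T^k|\to_p0,\qquad \|W_n-U_n\|\to_p0.
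\end{equation}
Summing the coboundaries in $S_k(v,v)-S_k(u,u)=S_k(v-u,v)+S_k(u,v-u)$, we obtain
\begin{equation}\label{eq:parts2}
S_k(v,v)-S_k(u,u)=f_k-\psi\otimes v_k+u_k\otimes(\psi\circ T^k),
\end{equation}
where $f=\psi\otimes v-u\otimes(\psi\circ T)$. Both $u$ and $v$ are bounded, so $f\in L^1$. Put $k=[nt]$ and divide by $n$. The ergodic theorem applies to the first two terms on the right, and the third tends to zero uniformly in probability by~\eqref{eq:psi} and tightness of $\|U_n\|$. Hence $(W_n,\BBW_n)$ converges weakly in $D[0,1]$ to
\[
t\mapsto\big(W(t),\,\BBM(t)+tE'\big),\qquad E'=\int(\zeta\otimes u+f)\,d\mu.
\]

To identify $E'$, combine~\eqref{eq:parts2} with~\eqref{eq:parts} for $u$:
\[
S_n(v,v)=S_n(m,u)+(\zeta\otimes u+f)_n-\zeta\otimes u_n-\psi\otimes v_n+u_n\otimes(\psi\circ T^n).
\]
The term $S_n(m,u)$ has mean zero, since $u\circ T^j$ is $T^{-(i+1)}\cF_0$-measurable for $j>i$. The last three terms are $o(n)$ in $L^1$ by Proposition~\ref{prop:on}. Thus, by~\eqref{eq:corr},
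\[
E'=\lim_{n\to\infty}\frac1n\int S_n(v,v)\,d\mu=\lim_{n\to\infty}\sum_{j=1}^{n-1}\Big(1-\frac jn\Big)C_j=E.
\]
Part~(c) now follows from Proposition~\ref{prop:nu}.
\end{pfof}

\section{Examples}
\label{sec:ex}

Theorem~\ref{thm:inv} enlarges the parameter range in one of the examples of~\cite[Section~4.2]{GM}. Consider the time-one map of a typical intermittent solenoidal flow with parameter $\gamma$, and a sufficiently smooth mean zero observable, in the sense described there. Suppose that contraction along stable leaves is as slow as the expansion. According to~\cite{GM}, both series in~\eqref{eq:Hinv} then converge with $|\cdot|_p$ in place of $|\cdot|_1$ whenever $1\le p<\gamma^{-1}-1$. The hybrid criterion needs $p=2$ for one of the series, and so covers $\gamma<\frac13$. Theorem~\ref{thm:inv} needs only $p=1$, and gives the iterated WIP for all $\gamma<\frac12$.

\end{document}
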